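\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\AD}{{\sf AD}}
\newcommand{\HOD}{{\sf HOD}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\Ord}{{\sf Ord}}
\newcommand{\Cr}{{\rm Cr}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Suslin representations suffice to show that $\omega_1$ is a club $\Theta$-Berkeley cardinal}
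\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular cardinal $\kappa$ is $\omega$-club $\Theta$-Berkeley if, for each transitive $N\supseteq\kappa$ of size less than $\Theta$, the critical points of the elementary self-embeddings of $N$ include an $\omega$-club subset of $\kappa$. Using direct limits of mice, Blue and Sargsyan proved from $\AD^+$ that (1) $\omega_1$ is club $\Theta$-Berkeley, (2) every uncountable regular Suslin cardinal is $\omega$-club $\Theta$-Berkeley, and (3) the even projective ordinals are $\Theta$-Berkeley. We give a short proof of all three results from standard descriptive set theory. The embedding is defined by one formula: represent an ordinal by a tree, take an ultrapower of the tree, and read an ordinal off its projection.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kunen \cite{Kunen}, the Axiom of Choice leaves no room for a nontrivial elementary self-embedding of $V_{\lambda+2}$. Woodin's Berkeley cardinals \cite{BKW} go to the opposite extreme, asking for self-embeddings of every sufficiently large transitive set. Blue and Sargsyan \cite{BS} discovered that a bounded form of this property follows from determinacy.

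Say that $\kappa$ is \emph{$\Theta$-Berkeley} if, whenever $N\supseteq\kappa$ is transitive and in bijection with an ordinal below $\Theta$, the critical points of the elementary embeddings $j:N\to N$ include an unbounded subset of $\kappa$. If they always include a club, or an $\omega$-club, then $\kappa$ is \emph{club}, or \emph{$\omega$-club}, $\Theta$-Berkeley. An $\omega$-club is an unbounded set closed under suprema of increasing $\omega$-sequences, so in $\omega_1$ it is a club. The following theorems are proved in \cite{BS}.

\begin{theorem}\label{omega1}
Under $\AD^+$, $\omega_1$ is club $\Theta$-Berkeley.
\end{theorem}

\begin{theorem}\label{suslin}
Under $\AD^+$, each uncountable regular Suslin cardinal is $\omega$-club $\Theta$-Berkeley.
\end{theorem}

\begin{theorem}\label{even}
Under $\AD^+$, $\bd^1_{2n+2}$ is $\Theta$-Berkeley for each $n<\omega$.
\end{theorem}

The argument of \cite{BS} uses the $\HOD$ analysis to place $N$ in a direct limit of mice, and full normalization to move an extender past the direct limit system. Theorem \ref{suslin} requires in addition a representation of Suslin cardinals as cutpoints and a $\HOD$ analysis relative to an uncountable mouse. Directed systems of mice were used earlier in \cite{JKSW} to show that the uncountable cardinals below $\Theta$ are J\'onsson in $L(\bR)$.

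We prove the three theorems without mice, iteration strategies or any analysis of $\HOD$. What we need is Woodin's basis theorem, the supercompactness of $\omega_1$ below a Suslin cardinal, and a partition relation with exponent $\omega$. The new step is Theorem \ref{core}. Theorem \ref{omega1} is complete at the end of Section \ref{sec:omega1}, and the passage to other Suslin cardinals requires only their partition relation, which is reviewed in Section \ref{sec:review}.

Several ideas are borrowed. From \cite{BS} we keep the plan of reflecting a counterexample and then starting from a measure, in a relativized $\HOD$, on the intended critical point. Recovering ordinals from a generic enumeration of a countable set that contains witnesses for its own members is the idea behind the generic codes of Kechris and Woodin \cite{KW}. Lemma \ref{transfer} is a standard absoluteness argument. The link between partition relations and Prikry sequences, used in Lemma \ref{prikry}, is also familiar; see \cite{Henle}. The arguments of Section \ref{sec:review} are essentially those of Steel and Martin.

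\section{Preliminaries}

We work in ${\sf ZF}+\AD^+$ and write $\bR$ for $\omega^\omega$. Thus ${\sf DC}_{\bR}$ holds and every well-orderable set of reals is countable. We also have \emph{ordinal determinacy}: a game on an ordinal $\lambda<\Theta$ is determined if its payoff is the preimage of a set of reals under a continuous map $\lambda^\omega\to\bR$.

For any set $q$, $\HOD_q$ is the class of sets hereditarily ordinal definable from the single parameter $q$. It satisfies $\ZFC$ and has a well-order definable uniformly from $q$. The relation $\rho\to(\rho)^\omega$ says that each partition of the subsets of $\rho$ of order type $\omega$ into two pieces has a homogeneous set of order type $\rho$. The same then holds for finitely many pieces. Martin proved that $\omega_1\to(\omega_1)^\omega$; see \cite{Kechris}.

\subsection{The basis theorem and supercompactness}
Let $\Delta$ be the boldface pointclass $\boldsymbol{\Delta}^2_1$, and let $\delta=\bd^2_1$ be the supremum of the lengths of its prewellorderings. Every set projective in a member of $\Delta$ is in $\Delta$.

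\begin{fact}[Woodin; see {\cite[Theorem 2]{ST}} and \cite{Larson}]\label{basis}\
\begin{enumerate}
\item Every set in $\Delta$ is Suslin, and $\delta$ is a regular Suslin cardinal.
\item Let $A_0\in\Delta$ and let $\theta$ be a sentence. If $(V_{\omega+1},\in,A_0,A)\vDash\theta$ for some $A\subseteq\bR$, then this holds for some $A\in\Delta$.
\end{enumerate}
\end{fact}

Part (1) is the usual consequence of the scale property of $\Sigma^2_1$, and part (2) is an instance of $\Sigma_1$-reflection.

\begin{fact}[see \cite{HK} and {\cite[\S1]{IT}}]\label{sc}
For $\omega_1\le\lambda<\delta$ there is a normal, fine, countably complete ultrafilter on the set $\wp_{\omega_1}(\lambda)$ of countable subsets of $\lambda$.
\end{fact}

Second-order quantifiers below range over all relations of finite arity.

\begin{lemma}\label{reflect}\
\begin{enumerate}
\item Let $\rho<\delta$ and let $\theta$ be a second-order formula. If $(\beta,<)\vDash\theta[\rho]$ for some $\beta\in(\rho,\Theta)$, then this holds for some $\beta\in(\rho,\delta)$.
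\item If $\omega\le\lambda<\delta$, every set of reals that is second-order definable over $(\lambda,<)$ from relations on $\lambda$ is Suslin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\preceq$ be a prewellordering of $\bR$ of length $\beta$. By the Coding Lemma \cite[7D]{Mo}, the pullback to $\bR^n$ of any $n$-ary relation on $\beta$ is a section of one universal relation, defined over $(V_{\omega+1},\in,\preceq)$ by a formula independent of $\preceq$. So second-order statements about $\beta$ translate uniformly into first-order statements about this structure, with reals in place of relations. For (2), take $\preceq$ in $\Delta$ and use Fact \ref{basis}(1). For (1), apply Fact \ref{basis}(2) to the assertion that there is a suitable $\preceq$ beginning with a copy of a fixed $\Delta$ prewellordering of length $\rho$.
\end{proof}

\subsection{Trees}
If $T$ is a tree on $\omega\times\Ord$, then $p[T]$ is its projection to $\bR$, and $T\rest\sigma$ is the subtree whose ordinal entries lie in $\sigma$. The \emph{width} of $T$ is the least $\eta$ with $T\rest\eta=T$. A cardinal $\kappa$ is \emph{Suslin} if some set of reals is the projection of a tree on $\omega\times\kappa$ but of no tree of smaller width. For example, a complete $\Pi^1_1$ set shows that $\omega_1$ is Suslin.

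\begin{definition}
A \textbf{ladder} of length $\lambda$ is a sequence $\la T_\xi:\xi<\lambda\ra$ of trees on $\omega\times\lambda$ such that $p[T_\xi]\not\subseteq\bigcup_{\zeta<\xi}p[T_\zeta]$ for every $\xi$. Given a ladder, let $\varphi(x)$ be the least $\xi$ with $x\in p[T_\xi]$, if there is one. For any tree $R$, put
\[
\|R\|=\sup\{\varphi(x):x\in p[R]\cap\dom(\varphi)\}.
\]
\end{definition}

Note that $\|T_\xi\|=\xi$.

\begin{lemma}\label{ladder}
Let $\kappa$ be an uncountable regular Suslin cardinal and $\kappa\le\gamma<\delta$. There is a ladder of some length $\lambda\in(\gamma,\delta)$ whose first $\kappa$ trees have width less than $\kappa$.
\end{lemma}

\begin{proof}
Let $T$ witness that $\kappa$ is Suslin. Then $p[T]$ is the union of the sets $p[T\rest\eta]$, $\eta<\kappa$, and is equal to none of them. So there are $\kappa$ many $\eta$ at which a new real appears, and the corresponding trees $T\rest\eta$ form a ladder of length $\kappa$ with widths below $\kappa$. Do the same for $\delta$. Prefix $0$ to the reals of the first ladder and $1$ to those of the second. Take $T_\xi$ from the first for $\xi<\kappa$ and from the second for $\kappa\le\xi<\delta$. As $\delta$ is regular, some $\lambda\in(\gamma,\delta)$ bounds the widths of all $T_\xi$ with $\xi<\lambda$.
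\end{proof}

\subsection{Structures on ordinals}\label{sec:structures}
For $E\subseteq\gamma\times\gamma$, let $\Cr(\gamma,E)$ be the set of ordinals that are the least point moved by some elementary self-embedding of $(\gamma,E)$. Suppose that $N\supseteq\kappa$ is transitive and $|N|<\Theta$. Then $(N,\in)$ is isomorphic to some $(\gamma,E)$ with $\gamma<\Theta$, by a map that is the identity on $\kappa$. Each member of $\Cr(\gamma,E)\cap\kappa$ is then the critical point of a self-embedding of $N$. It therefore suffices to study the sets $\Cr(\gamma,E)$.

\section{$\omega_1$ is club $\Theta$-Berkeley}\label{sec:omega1}

\textbf{The main ideas.} We want to move an ordinal $\alpha$ by a self-embedding of a structure on $\lambda$. Fix a ladder of length $\lambda$. The partition relation gives a model $W$ of $\ZFC$ that contains the ladder and has a measure on $\alpha$. If $i$ is the ultrapower map of $W$, we set
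\[
j(\xi)=\|i(T_\xi)\|.
\]
For a countable piece $\sigma$ of the structure, the statement that $\|\cdot\|$ maps the piece elementarily into the whole is a statement about a Suslin set of reals. Such statements survive ultrapowers. To connect this with $j$, we take the ultrapower in a larger model $W_\sigma$ that contains $\sigma$. Supercompactness ensures that $W_\sigma$ has no new functions into $\sigma$, modulo the measure. This traps $j(\xi)$ between two values computed from $W_\sigma$, and those values turn out to be equal.

We begin with the measure. Suppose $c=\{c_0<c_1<\cdots\}$ is a set of infinite ordinals of order type $\omega$, with supremum $\alpha$. Let $D_c=\{X\subseteq\alpha:c\setminus X\text{ is finite}\}$.

\begin{definition}
The set $c$ is \textbf{$q$-Prikry} if every function in $\HOD_{q,D_c}$ from $\alpha$ into an ordinal less than $\alpha$ is constant on a set in $D_c$.
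\end{definition}

\begin{lemma}\label{prikry}
Let $\rho$ be an uncountable regular cardinal with $\rho\to(\rho)^\omega$, and let $q$ be any set. The suprema of the $q$-Prikry subsets of $\rho$ include an $\omega$-club in $\rho$.
\end{lemma}

\begin{proof}
If $c$ is not $q$-Prikry, let $(\eta_c,f_c)$ be the least counterexample in $\HOD_{q,D_c}$, where $f_c:\sup c\to\eta_c$. Changing $c$ finitely does not change this pair. Color $c$ according to whether it is $q$-Prikry and, if it is not, according to whether $\eta_c<c_0$ and whether $f_c(c_0)$ is below, equal to or above $f_c(c_1)$. Let $H\subseteq\rho\setminus\omega$ be homogeneous of order type $\rho$. It is enough to show that all $c\in[H]^\omega$ are $q$-Prikry, for their suprema form an $\omega$-club.

Suppose that none is. Choose $c\in[H]^\omega$, with supremum $\alpha$, such that $H\cap\alpha$ has order type greater than $\min H$. Some tail of $c$ lies above $\eta_c$. Homogeneity, applied to this tail and to $c\cup\{\min H\}$, gives $\eta_c<\min H$. Any two members of $H\cap\alpha$ can be placed in front of a tail of $c$. Hence $f_c$ is constant, strictly decreasing or strictly increasing on $H\cap\alpha$. The first contradicts the choice of $f_c$, the second is impossible, and the third embeds $H\cap\alpha$ into $\eta_c<\min H$.
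\end{proof}

Next comes the absoluteness lemma. Fix a countable relational language, and identify a pair $(\A,u)$, where $\A$ is a structure with universe $\omega$ and $u\in\omega$, with a real. Given any structure $\A$, a point $u$ of $\A$, a tree $S$ on $\omega\times\omega\times\Ord$ and a tree $R$ on $\omega\times\Ord$, let $\Phi(\A,u,S,R)$ be the statement
\begin{center}
there is $(z,x)\in p[S]$ such that $z\cong(\A,u)$ and $x\in p[R]$.
\end{center}

\begin{lemma}\label{transfer}
Let $k:M\to M'$ be an elementary embedding between inner models of $\ZFC$, and let $\A,u,S,R\in M$. Suppose that $\A$ and $k(\A)$ are countably infinite in $V$. If $\Phi(\A,u,S,R)$ fails, then so does $\Phi(k(\A),k(u),S,k(R))$.
\end{lemma}

\begin{proof}
The subsets of ${\rm Coll}(\omega,\A)$ in $M$ form a well-orderable family of subsets of a countable set, so there are countably many. Thus every condition belongs to an $M$-generic filter $g\in V$. In $M[g]$ there is a copy $z_0$ of $(\A,u)$ on $\omega$. Now $\Phi(\A,u,S,R)$ says that a tree on the ordinals, built from $z_0$, $S$ and $R$, is ill-founded: a branch lists $z$, an isomorphism from $z$ to $z_0$ with its inverse, $x$, and witnesses in $S$ and $R$. So the statement is absolute between $M[g]$ and $V$. It follows that $\Phi(\A,u,S,R)$ holds if and only if $M$ satisfies that ${\rm Coll}(\omega,\A)$ forces it.

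The same applies to $M'$. By elementarity, $\Phi(k(\A),k(u),k(S),k(R))$ fails. Finally $p[S]\subseteq p[k(S)]$, since $k$ maps $S$ into $k(S)$.
\end{proof}

\begin{theorem}\label{core}
Let $\omega_1\le\lambda<\delta$, let $\la T_\xi:\xi<\lambda\ra$ be a ladder, and let $\N=(\lambda,<,\dots)$ be a structure in a finite language. There is a set $q$ with the following property. Whenever $\alpha<\lambda$ is the supremum of a $q$-Prikry set, there is an elementary $j:\N\to\N$ such that $j(\alpha)>\alpha$, and $j(\xi)=\xi$ for every $\xi$ such that $T_\xi$ has width less than $\alpha$.
\end{theorem}

\begin{proof}
Let $A_n$, $n<\omega$, list the relations definable in $\N$ without parameters. For $s\in\omega^{<\omega}$ let $B_s=\{\la\xi\ra^\frown t:(s,t)\in T_\xi\}$. Put $\M=(\lambda,A_n,B_s)_{n,s}$. For a structure $\A$ in the language of $\M$ and a point $u$ of $\A$, set
\[
T^\A_u=\{(s,t):\la u\ra^\frown t\in B_s^\A\},\qquad v_\A(u)=\|T^\A_u\|.
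\]
(The definitions of $p[\,\cdot\,]$ and $\|\cdot\|$ make sense even if $T^\A_u$ is not closed under initial segments.) Call $\A$ \emph{faithful} if $v_\A$ sends each tuple in $A_n^\A$ to a tuple in $A_n$, for every $n$.

Consider the pairs $(z,x)$, where $z=(\A,u)$ has universe $\omega$, such that
\begin{center}
$\A$ is not faithful, \quad or \quad $x\in\dom(\varphi)$ and $\varphi(x)>v_\A(u)$.
\end{center}
The set of these pairs is second-order definable over $(\lambda,<)$ from a code for $\M$. By Lemma \ref{reflect}(2) it is $p[S]$ for some tree $S$. So for countably infinite $\A$ and nonempty $p[R]$,
\begin{equation}\tag{$*$}
\Phi(\A,u,S,R)\text{ fails}\iff\A\text{ is faithful and }\|R\|\le v_\A(u).
\end{equation}
Let $U$ be an ultrafilter on $\wp_{\omega_1}(\lambda)$ as in Fact \ref{sc}, and let $q=(\M,S,U)$.

Now suppose that $c$ is $q$-Prikry with supremum $\alpha<\lambda$. Set
\[
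D=D_c,\qquad W=\HOD_{q,D},\qquad W_\sigma=\HOD_{q,D,\sigma}\quad(\sigma\in\wp_{\omega_1}(\lambda)).
\]
Then $\M,S\in W\subseteq W_\sigma$. Call $\sigma$ \emph{good} if

\smallskip\noindent
(1.1) $\omega\cup c\cup\{\alpha\}\subseteq\sigma$,\\
(1.2) $\|T_\xi\rest\sigma\|=\xi$ for every $\xi\in\sigma$, and\\
(1.3) every $f:\alpha\to\sigma$ in $W_\sigma$ is equal modulo $D$ to a function in $W$.

\begin{claim}\label{good}
$U$-almost every $\sigma$ is good.
\end{claim}

\begin{proof}
Almost every $\sigma$ contains any given countable subset of $\lambda$, which gives (1.1). Given $\xi$, choose $(x,h)\in[T_\xi]$ with $\varphi(x)=\xi$. Almost every $\sigma$ contains the range of $h$, and then $\|T_\xi\rest\sigma\|=\xi$. A diagonal intersection gives (1.2).

Suppose that (1.3) fails almost everywhere, and let $f_\sigma$ be the least counterexample in $W_\sigma$. For each $\beta<\alpha$ we have $f_\sigma(\beta)\in\sigma$, so by normality $f_\sigma(\beta)$ has a constant value $f(\beta)$ for almost all $\sigma$. The function $f$ is definable from $q$ and $D$, so $f\in W$. Since $c$ is countable, $f_\sigma\rest c=f\rest c$ for almost all $\sigma$. This contradicts the choice of $f_\sigma$.
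\end{proof}

Since $c$ is $q$-Prikry, every function $\alpha\to\omega$ in $W$ is constant modulo $D$. By (1.1) and (1.3), the same is true in $W_\sigma$ for good $\sigma$. Each of these models contains its own restriction of $D$, because $D$ is among its parameters. That restriction is therefore a countably complete ultrafilter of the model. Let $i$ and $k_\sigma$ be the corresponding ultrapower maps of $W$ and $W_\sigma$, with transitive targets. Define
\[
j(\xi)=\|i(T_\xi)\|\qquad(\xi<\lambda).
\]

\begin{claim}\label{local}
Let $\sigma$ be good, $k=k_\sigma$ and $\A=k(\M\rest\sigma)$. Then $\A$ is faithful, and $v_\A(k(\xi))=j(\xi)$ for every $\xi\in\sigma$.
\end{claim}

\begin{proof}
The universe of $\A$ is the set of ordinals $k(\sigma)$. Each of its members is represented by a function $\alpha\to\sigma$ in $W_\sigma$, and is determined by the restriction of that function to $c$. Taking least representatives injects $k(\sigma)$ into ${}^c\sigma$, a copy of $\bR$. So $\A$ is countable.

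Fix $\xi\in\sigma$. By (1.2), $v_{\M\rest\sigma}$ is the inclusion of $\sigma$ in $\lambda$. Thus $\M\rest\sigma$ is faithful, and by $(*)$, $\Phi(\M\rest\sigma,\xi,S,T_\xi)$ fails. By Lemma \ref{transfer}, $\Phi(\A,k(\xi),S,k(T_\xi))$ fails. Since $p[k(T_\xi)]\supseteq p[T_\xi]\ne\emptyset$, we can use $(*)$ again. We find that $\A$ is faithful and
\begin{equation}\tag{2.1}
\|k(T_\xi)\|\le v_\A(k(\xi))=\|k(T_\xi\rest\sigma)\|.
\end{equation}
On the other hand,
\begin{equation}\tag{2.2}
p[k(T_\xi\rest\sigma)]\subseteq p[i(T_\xi)]\subseteq p[k(T_\xi)].
\end{equation}
Indeed, by \L o\'s's theorem, $x\in p[i(R)]$ if and only if there are functions $f_0,f_1,\dots$, each in $W$, such that for every $n$,
\[
\{\beta<\alpha:(x\rest n,\la f_0(\beta),\dots,f_{n-1}(\beta)\ra)\in R\}\in D.
\]
The same holds for $k$ and $W_\sigma$. The first inclusion in (2.2) now follows from (1.3), and the second from $W\subseteq W_\sigma$. Together, (2.1) and (2.2) give $v_\A(k(\xi))=\|i(T_\xi)\|=j(\xi)$.
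\end{proof}

We check that $j$ is as required. Given a tuple $\vec\xi\in A_n$, choose a good $\sigma$ containing its entries, and let $k$ and $\A$ be as in Claim \ref{local}. Then $k(\vec\xi)\in A_n^\A$, so $j(\vec\xi)\in A_n$. Thus $j$ maps $\lambda$ into $\lambda$ and preserves every definable relation of $\N$; that is, $j$ is elementary.

If $T_\xi$ has width $\eta<\alpha$, then every function $\alpha\to\eta$ in $W$ is constant modulo $D$. Hence $p[i(T_\xi)]=p[T_\xi]$ and $j(\xi)=\xi$.

Finally, fix a good $\sigma$, with its $k$ and $\A$, and let $u$ be the ordinal represented in the ultrapower of $W_\sigma$ by the identity on $\alpha$. Since $c\subseteq\sigma$ we have $u\in k(\sigma)$, and $k(c_n)<u<k(\alpha)$ for all $n$. The order of $\lambda$ is one of the relations preserved by $v_\A$ and by $j$, so
\[
c_n\le j(c_n)<v_\A(u)<j(\alpha)\qquad\text{for all }n.
\]
Therefore $\alpha\le v_\A(u)<j(\alpha)$.
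\end{proof}

\begin{corollary}\label{below}
Let $\kappa\le\rho\le\gamma<\delta$, where $\kappa$ is an uncountable regular Suslin cardinal, $\rho$ is regular and $\rho\to(\rho)^\omega$. Let $\N_0$ be a structure on $\gamma$ in a finite relational language. For every $\alpha$ in some $\omega$-club subset of $\rho$, there is an elementary $j:\N_0\to\N_0$ that moves $\alpha$ and fixes each ordinal below $\min(\alpha,\kappa)$.
\end{corollary}

\begin{proof}
Take a ladder of length $\lambda$ as in Lemma \ref{ladder}. Let $\N$ be $(\lambda,<)$ with the relations of $\N_0$ and a predicate for $\gamma$. An elementary self-embedding of $\N$ restricts to one of $\N_0$. Let $q$ be given by Theorem \ref{core}. For club many $\alpha<\rho$, every $T_\xi$ with $\xi<\min(\alpha,\kappa)$ has width less than $\alpha$. Intersect this club with the $\omega$-club of Lemma \ref{prikry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega1}]
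If the theorem fails, then by \S\ref{sec:structures} there are $\gamma\in[\omega_1,\Theta)$ and $E$ such that $\Cr(\gamma,E)$ contains no club subset of $\omega_1$. The existence of such a pair with $\gamma<\beta$ is a second-order property of $(\beta,<)$. By Lemma \ref{reflect}(1) we may take $\gamma<\delta$. This contradicts Corollary \ref{below} for $\kappa=\rho=\omega_1$.
\end{proof}

\section{Bounded norms and partition relations, a review}\label{sec:review}

To replace $\omega_1$ by another regular Suslin cardinal we need only its partition relation. We include a proof, with no claim of novelty; see \cite{Jackson} for Steel's bounded norms and Martin's method. Throughout this section $\kappa<\Theta$ is uncountable and regular. A set of reals is \emph{small} if it is the projection of a tree of width less than $\kappa$. Equivalently, it is a continuous image of a closed subset of $\eta^\omega$ for some $\eta<\kappa$.

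\begin{lemma}[Steel]\label{steel}
There are $P\subseteq\bR$ and a surjection $\psi:P\to\kappa$ that is bounded on each small subset of $P$.
\end{lemma}

\begin{proof}
Let $Z$ have Wadge rank $\kappa$. Limit Wadge degrees of uncountable cofinality are nonselfdual \cite{VW}. So a set has rank less than $\kappa$ exactly when it reduces to both $Z$ and $\bR\setminus Z$, and by Wadge's lemma the reductions can then be taken Lipschitz. Let each real $w$ code two Lipschitz maps $g_w,h_w$ in the usual way. Put $P=\{w:g_w^{-1}[Z]=h_w^{-1}[\bR\setminus Z]\}$, and let $\psi(w)$ be the rank of $g_w^{-1}[Z]$. If $e:\bR\to P$ is continuous, then $\{(a,b):g_{e(a)}(b)\in Z\}$ reduces to both $Z$ and its complement, and its rank bounds $\psi\circ e$. Hence $\psi$ is bounded on analytic subsets of $P$.

Call $Y\subseteq P$ unbounded if $\psi[Y]$ is unbounded in $\kappa$. For such $Y$ there is a continuous $t:\bR\to\bR$ with $t(x)\in Y$ and $\psi(t(x))>\psi(x)$ for all $x\in P$. To see this, let I play $x$ and II play $y$, where II wins if $x\notin P$, or if $y\in Y$ and $\psi(y)>\psi(x)$. The plays of a winning strategy for I would form an analytic subset of $P$, which II could exceed. So II has a winning strategy, and this gives $t$.

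Suppose that $Y_0=p[R]\subseteq P$ is unbounded, where $R$ has width less than $\kappa$. For $y\in Y_0$ let $\ell(y)$ be the leftmost witness in $R$. Using ${\sf DC}_{\bR}$, choose recursively a map $t_n$ as above for $Y_n$, and an unbounded $Y_{n+1}\subseteq Y_0$ such that for each $m\le n$, the first $n$ entries of $y=t_m\circ\dots\circ t_n(x)$ and of $\ell(y)$ are independent of $x\in Y_{n+1}$. There are fewer than $\kappa$ possibilities for these entries, and we take the least one that occurs on an unbounded set. Pick $x_n\in Y_{n+1}$. For fixed $m$, the reals $t_m\circ\dots\circ t_n(x_n)$ converge as $n\to\infty$, and so do their witnesses. Their limit $y_m$ is therefore in $Y_0$. By continuity $y_m=t_m(y_{m+1})$, so $\psi(y_0)>\psi(y_1)>\cdots$, which is absurd.
\end{proof}

\begin{proposition}\label{partition}
If $\kappa$ is Suslin, then $\kappa\to(\kappa)^\omega$.
\end{proposition}

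\begin{proof}
Let $P,\psi$ be as in Lemma \ref{steel}. We first find an increasing sequence $\la P_\eta:\eta<\kappa\ra$ of small subsets of $P$ with unbounded union. Let $T$ witness that $\kappa$ is Suslin. For $x\in p[T]$, let $r(x)$ be the least $\eta$ with $x\in p[T\rest\eta]$; the function $r$ is unbounded in $\kappa$. Let I play $(x,f)\in\bR\times\kappa^\omega$ and II play $y\in\bR$, where II wins if $(x,f)\notin[T]$, or if $y\in P$ and $\psi(y)>r(x)$. The payoff depends only on $x$, $y$ and $\{n:(x\rest n,f\rest n)\in T\}$, so ordinal determinacy applies. A strategy for I uses only countably many ordinals, all below some $\eta<\kappa$, and is defeated by any $y\in P$ with $\psi(y)>\eta$. So II has a winning strategy. Let $P_\eta$ be the set of its responses to members of $[T\rest\eta]$.

Now fix $X\subseteq[\kappa]^\omega$. In Martin's game the players produce reals coding sequences of reals $\la x_\nu:\nu<\omega^2\ra$ and $\la y_\nu:\nu<\omega^2\ra$. If some entry is outside $P$, the owner of the first such entry in the order $x_0,y_0,x_1,y_1,\dots$ loses. Otherwise let
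\[
d_n=\sup\{\psi(x_\nu),\psi(y_\nu):\omega\cdot n\le\nu<\omega\cdot(n+1)\},
\]
and let I win if and only if $\{d_n:n<\omega\}\in X$.

Fix a winning strategy for one of the players. Let $Q_{\eta,\nu}$ be the set of $\nu$th entries it produces against plays whose entries of index at most $\nu$ lie in $P_\eta$. This set is small, and it is contained in $P$ because the strategy wins. Let $b(\eta)<\kappa$ be the least strict bound for $\psi$ on $P_\eta\cup\bigcup_\nu Q_{\eta,\nu}$. Let $H$ consist of the $\beta<\kappa$ of cofinality $\omega$ that are closed under $b$ and in which $\psi[\bigcup_{\eta<\beta}P_\eta]$ is cofinal. Then $H$ is unbounded in $\kappa$.

Given $c\in[H]^\omega$, let the opponent fill the $n$th block with members of $\bigcup_{\eta<c_n}P_\eta$ whose $\psi$-values are cofinal in $c_n$. If $\nu$ is in the $n$th block, the opponent's entries of index at most $\nu$ lie in a single $P_\eta$ with $\eta<c_n$. So the $\nu$th entry of the strategy has $\psi$-value below $b(\eta)<c_n$. Hence $d_n=c_n$ for all $n$. Thus $[H]^\omega$ is contained in $X$ if the strategy is for I, and is disjoint from $X$ if it is for II.
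\end{proof}

\section{Regular Suslin cardinals are $\omega$-club $\Theta$-Berkeley}

\begin{proof}[Proof of Theorem \ref{suslin}]
Suppose that the theorem fails. By \S\ref{sec:structures}, for some $\beta<\Theta$ there are $\kappa\le\gamma<\beta$ and $E\subseteq\gamma\times\gamma$ such that

\smallskip\noindent
(3.1) $\kappa$ is an uncountable regular Suslin cardinal, and\\
(3.2) $\Cr(\gamma,E)$ contains no $\omega$-club subset of $\kappa$.

\smallskip\noindent
This is a second-order property of $(\beta,<)$. Indeed, the only objects involved are reals, trees on $\omega\times\kappa$ and their branches, subsets of $\kappa$, maps between ordinals below $\beta$, and the satisfaction relation of $(\gamma,E)$, and all of these are coded by relations on $\beta$. By Lemma \ref{reflect}(1), there are such $\kappa$, $\gamma$ and $E$ with $\gamma<\delta$. By Proposition \ref{partition}, $\kappa\to(\kappa)^\omega$. Corollary \ref{below} with $\rho=\kappa$ now contradicts (3.2).
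\end{proof}

\begin{remark}\normalfont
A limit of $\Theta$-Berkeley cardinals is clearly $\Theta$-Berkeley. As noted in \cite{BS}, a singular limit of Suslin cardinals is a limit of regular ones (see \cite{Jackson}), so every limit Suslin cardinal is $\Theta$-Berkeley.
\end{remark}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\kappa=\bd^1_{2n+1}$ and $\rho=\bd^1_{2n+2}<\delta$. We use the classical facts that $\kappa$ is a regular Suslin cardinal, that $\rho=\kappa^+$ is regular, and that $\rho\to(\rho)^\omega$, the last due to Kunen; see \cite{Kechris}. By \S\ref{sec:structures} and Lemma \ref{reflect}(1) with parameter $\rho$, it is enough to show that $\Cr(\gamma,E)\cap\rho$ is unbounded in $\rho$ when $\rho\le\gamma<\delta$.

Given $\eta\in[\kappa,\rho)$, add to $(\gamma,E)$ the graph of a surjection $h:\kappa\to\eta$. Corollary \ref{below} gives an elementary self-embedding $j$ of this structure that fixes $\kappa$ pointwise and moves some ordinal below $\rho$. For $\xi<\kappa$ we have $j(h(\xi))=h(j(\xi))=h(\xi)$. So the least ordinal moved by $j$ lies in $[\eta,\rho)$.
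\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} J. Bagaria, P. Koellner and W. H. Woodin, \emph{Large cardinals beyond choice}, Bull. Symb. Log. 25 (2019), 283--318.

\bibitem{BS} D. Blue and G. Sargsyan, \emph{$\AD^+$ implies that $\omega_1$ is a club $\Theta$-Berkeley cardinal}, arXiv:2402.01329.

\bibitem{HK} L. A. Harrington and A. S. Kechris, \emph{On the determinacy of games on ordinals}, Ann. Math. Logic 20 (1981), 109--154.

\bibitem{Henle} J. M. Henle, \emph{Magidor-like and Radin-like forcing}, Ann. Pure Appl. Logic 25 (1983), 59--72.

\bibitem{IT} D. Ikegami and N. Trang, \emph{On supercompactness of $\omega_1$}, in: Advances in Mathematical Logic, Springer, 2021; arXiv:1904.01815.

\bibitem{Jackson} S. Jackson, \emph{Structural consequences of AD}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{JKSW} S. Jackson, R. Ketchersid, F. Schlutzenberg and W. H. Woodin, \emph{Determinacy and J\'onsson cardinals in $L(\bR)$}, J. Symb. Log. 79 (2014), 1184--1198.

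\bibitem{Kechris} A. S. Kechris, \emph{AD and projective ordinals}, in: Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 91--132.

\bibitem{KW} A. S. Kechris and W. H. Woodin, \emph{Generic codes for uncountable ordinals, partition properties, and elementary embeddings}, in: Games, Scales, and Suslin Cardinals: The Cabal Seminar, Vol. I, Lecture Notes in Logic 31, 2008.

\bibitem{Kunen} K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symb. Log. 36 (1971), 407--413.

\bibitem{Larson} P. B. Larson, \emph{Extensions of the Axiom of Determinacy}, University Lecture Series 78, Amer. Math. Soc., 2023.

\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{ST} J. Steel and N. Trang, \emph{$\AD^+$, derived models, and $\Sigma_1$-reflection}, notes available from the authors' web pages.

\bibitem{VW} R. Van Wesep, \emph{Wadge degrees and descriptive set theory}, in: Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 151--170.

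\end{thebibliography}

\end{document}
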